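# Exact measure and Poincaré recurrence of nonhyperbolic chaotic attractors from unstable periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how unstable periodic orbits determine the natural measure of a chaotic attractor that is not uniformly hyperbolic. We prove that the Grebogi–Ott–Yorke formula is exact for every mixing SRB measure with nonzero Lyapunov exponents, in any dimension, with no assumption on tangencies or on the rate of mixing. The sum runs over the orbits in the homoclinic class of the measure that enter a fixed large Pesin block at least once. Its limit does not depend on the block and needs no normalization. Consequently, the measure of a region of finite size and the distribution of its first return times both follow from the periodic orbits inside it, with no correction factor. An example shows that the formula fails if no orbits are discarded.

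---

Long time averages of a chaotic system are integrals against its natural measure, the Sinai–Ruelle–Bowen (SRB) measure [1]. This measure is usually singular and has no closed form. One would therefore like to build it from objects that can be computed one at a time, and the unstable periodic orbits (UPOs) are the obvious candidates.

For a mixing, uniformly hyperbolic attractor of a map $f$ this can be done [2,3]. The measure of a region $\mathcal B$ is

$$\mu(\mathcal B)=\lim_{n\to\infty}\sum_{p=f^np\in\mathcal B}\frac1{L_n(p)},\tag{1}$$

where $L_n(p)$ is the product of the moduli of the expanding eigenvalues of $Df^n(p)$. For attractors with tangencies, Lai, Nagai and Grebogi gave numerical support for Eq. (1) [4]. Baptista, Kraut and Grebogi [5] observed that a region of finite size has returns that correspond to no UPO inside it. They proposed to multiply the sum by a factor $K$, obtained by fitting the distribution of first return times (FRTs). Approximate relations between FRTs and UPOs were developed further in Ref. [6].

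Rigorous results beyond uniform hyperbolicity include equidistribution of weighted UPOs for Collet–Eckmann interval maps [7] and for strongly positive recurrent potentials on countable Markov shifts [8]. For general diffeomorphisms, Katok's closing lemma [9] leads to formulas for the pressure in terms of saddles [10], which are accurate only on the exponential scale. Recently, Liao and Tong obtained exact asymptotics for the number of saddles of $C^\infty$ surface diffeomorphisms, with a cutoff on their exponents [11]. That result concerns the measure of maximal entropy and uses strong positive recurrence. We know of no earlier proof of a formula like (1) for a general SRB measure.

In this work, we prove Eq. (1), with a cutoff on the orbits, for every SRB measure with nonzero exponents. The cutoff stays fixed as $n$ grows, and it keeps orbits that are strongly hyperbolic only once per period. The main difficulty is to show that such orbits add no mass, which we do by comparing their excursions with Kac's lemma. We use Margulis's idea of counting closed orbits through mixing [12], a closing lemma in the manner of Katok [9], and classical facts on exponential dichotomies [13]. Our Lemma 2 is modeled on the inverse theorem in Sarig's symbolic dynamics [14].

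Let $f$ be a $C^2$ diffeomorphism of a closed $d$-dimensional manifold $M$, or a $C^2$ embedding of a compact trapping region $M$ into its interior. Only two-sided orbits are considered. Let $\mu$ be an ergodic SRB measure with $u\ge1$ positive exponents and no zero exponent. By Ref. [15], $\mu$ splits into $q$ cyclically permuted components, each mixing for $f^q$, and $q=1$ means that $\mu$ is mixing. A saddle is *related* to $\mu$ if, for almost every $z$, the stable and unstable manifolds of its orbit cross $W^u(z)$ and $W^s(z)$, respectively, transversally. By ergodicity, a positive measure set of such $z$ suffices.

Fix $\chi>0$ smaller than the modulus of every exponent, and put $\sigma=\chi/2$. Fix $0<\varepsilon\le\chi/8$, small enough for the standard Pesin theory recalled below. For an invariant splitting $E^u\oplus E^s$ along the orbit of $x$, with $\dim E^u=u$ and projections $\pi^u,\pi^s$, set

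$$\kappa(x)=\sum_{k\ge0}e^{\chi k}\|Df^k\pi^s_x\|+\sum_{k\ge1}e^{\chi k}\|Df^{-k}\pi^u_x\|.\tag{2}$$

This is at least $1$, and it is large near tangencies. The *Pesin block* $\Lambda_\ell$ is the set of $x$ having a splitting with $\kappa(f^jx)\le\ell e^{\varepsilon|j|}$ for all $j\in\mathbb Z$. By Oseledets' theorem, $\mu(\Lambda_\ell)\to1$ as $\ell\to\infty$.

**Theorem.** *Let $\mu(\Lambda_{\ell_0})>0$ and $\ell\ge20\ell_0^2$. Let $\mathcal P_n$ be the set of fixed points of $f^n$ that are related to $\mu$ and whose orbit meets $\Lambda_\ell$. Then, as $n\to\infty$ through multiples of $q$,*

$$\nu_n:=\sum_{p\in\mathcal P_n}\frac{\delta_p}{L_n(p)}\longrightarrow q\,\mu\quad\text{weakly}.\tag{3}$$

Pesin blocks are more commonly defined with a supremum in place of the sums in Eq. (2). Such a block contains $\Lambda_\ell$ and lies in one of our blocks with a slightly smaller $\chi$. For small $\varepsilon$, the theorem therefore holds for those blocks too.

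Let $\rho(\tau,\mathcal B)$ be the distribution of the FRT to $\mathcal B$ under $\mu$. Let $\rho_n(\tau,\mathcal B)$ be the fraction of the weight $\nu_n(\mathcal B)$ carried by the periodic points with FRT $\tau$.

**Corollary.** *For every region $\mathcal B$ with $\mu(\mathcal B)>0$ and $\mu(\partial\mathcal B)=0$, whatever its size and position, and for $n\to\infty$ through multiples of $q$,*

$$\frac1q\sum_{p\in\mathcal P_n\cap\mathcal B}\frac1{L_n(p)}\to\mu(\mathcal B),\qquad \sum_{\tau\ge1}\tau\,|\rho_n(\tau,\mathcal B)-\rho(\tau,\mathcal B)|\to0.\tag{4}$$

We first recall the standard facts that we need [16,17]. Write $m$ for volume on unstable manifolds and $J^u$ for the Jacobian of $f$ along them.

**(P1)** Each $\Lambda_\ell$ is compact, and its splitting is unique and continuous. Its points have local manifolds $W^u_{loc}$ and $W^s_{loc}$ of uniform size that vary $C^1$ continuously. Distances in them contract by a factor $Ce^{-\sigma j}$ in $j$ backward, respectively forward, steps. A point whose backward (forward) orbit stays within a small multiple of $e^{-\sigma j}$ of that of $x$ lies on $W^u_{loc}(x)$ (on $W^s_{loc}(x)$).

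**(P2)** As $y\to x$ in $W^u_{loc}(x)$, the product $\prod_{j=1}^nJ^u(f^{-j}y)/J^u(f^{-j}x)$ tends to $1$, uniformly in $n$ and in $x\in\Lambda_\ell$.

**(P3)** Sliding along local stable manifolds of $\Lambda_\ell$, between two nearby local unstable manifolds of $\Lambda_\ell$, changes $m$ by a bounded factor.

**(P4)** The conditional densities of $\mu$ on unstable manifolds are proportional to the reciprocals of the infinite products in (P2). Thus, on a union of small disjoint unstable discs through points of $\Lambda_\ell$, the conditional measures equal normalized volume up to a factor that tends to $1$ with the size of the discs.

By (P4) and invariance, a given $\mu$-integrable function is locally $m$-integrable on $W^u(z)$ for almost every $z$, and a given null set has zero volume there. Also, for almost every $z\in\Lambda_\ell$, every neighborhood of $z$ in $W^u(z)$ meets $\Lambda_\ell$ in positive volume. We call $z$ *typical* if its orbit is generic and has these properties for the countably many functions and sets used below.

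Tangent spaces at different points are identified by parallel transport along shortest geodesics. Constants $C$ may depend on the blocks involved, but never on $n$.

We begin with the linear estimates. Let $(A_j)_{j\in\mathbb Z}$ be a sequence of isomorphisms with an invariant splitting. Its Green function is

$$G(a,b)=\begin{cases}A_{a-1}\cdots A_b\,\pi^s_b,&a\ge b,\\ -A_a^{-1}\cdots A_{b-1}^{-1}\,\pi^u_b,&a<b.\end{cases}$$

Put $\kappa(b)=\sum_ae^{\chi|a-b|}\|G(a,b)\|$. For the derivatives along an orbit this is Eq. (2). Since $G(a,i+1)A_i=G(a,i)-\delta_{ai}$, telescoping gives

$$X(a)=\sum_iG(a,i+1)\,[X(i+1)-A_iX(i)].\tag{5}$$

This holds for finitely supported $X$. It also holds for bounded $X$ if the $A_j$ are bounded and $\kappa(b)\le Ce^{\varepsilon|b|}$, in which case we call $\kappa$ tempered.

**Lemma 1.** *(i) Let $\tilde A$ be a second sequence with a splitting, with $\tilde A_i=A_i+\Delta_i$ for $s\le i<t$. For $s<b\le t$, put $g(i)=e^{\chi|i-b|}\|\tilde G(i,b)\|$, so that $\sum_i g(i)=\tilde\kappa(b)$. Then*

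$$\kappa(b)\le\Big(1+e^\chi\max_{s\le i<t}\kappa(i+1)\|\Delta_i\|\Big)\tilde\kappa(b)+2\kappa(s)g(s)+2\kappa(t)g(t).\tag{6}$$

*(ii) If $\kappa$ is tempered and $e^\chi\sup_i\kappa(i+1)\|\Delta_i\|\le\frac12$, then the isomorphisms $\tilde A=A+\Delta$ have a splitting of the same dimensions, with $\tilde\kappa\le2\kappa$ and*

$$\tilde G(a,b)=G(a,b)+\sum_iG(a,i+1)\Delta_i\tilde G(i,b).\tag{7}$$

*Proof.* Apply Eq. (5) to $X(a)=1_{[s,t]}(a)\tilde G(a,b)$. This gives

$$G(a,b)=X(a)-\sum_{s\le i<t}G(a,i+1)\Delta_i\tilde G(i,b)-G(a,s)\tilde G(s,b)+[G(a,t)-\delta_{at}]\tilde G(t,b).$$

Multiplying by $e^{\chi|a-b|}$ and summing norms over $a$ proves (i).

For (ii), the right side of Eq. (7) contracts the norm $\sum_ae^{\chi|a-b|}\|\cdot\|$ by a factor $\frac12$. Hence Eq. (7) has a unique solution, of norm at most $2\kappa(b)$. By Eq. (5), the same estimate excludes nonzero orbits of $\tilde A$ of finite norm. So $\tilde G(b,b)$ is the projection onto the vectors whose forward orbit has finite norm, along those whose backward orbit has finite norm. Its rank is constant along the path $A+\theta\Delta$, $0\le\theta\le1$. ∎

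The next lemma transfers hyperbolicity from an orbit to one that follows it. What matters is that the resulting block does not depend on $\ell$.

**Lemma 2.** *Given $\ell,\ell_1,D$, there is $N$ with the following property. Suppose that $x,f^nx\in\Lambda_\ell$ and*

$$\operatorname{dist}(f^jx,f^jz)\le De^{-\sigma\min(j,n-j)},\qquad0\le j\le n.$$

*If $f^tz\in\Lambda_{\ell_1}$, and the orbit of $z$ visits $\Lambda_{\ell_1}$ at least $3N$ times in each of $[0,t)$ and $(t,n]$, then $f^tx\in\Lambda_{2\ell_1}$.*

*Proof.* Let $\kappa$ and $\tilde\kappa$ refer to the orbits of $x$ and $z$, and let $j^*$ be the distance from $j$ to $\{0,n\}$. Then $\kappa(j)\le\ell e^{\varepsilon j^*}$ for all $j$, and $\kappa(j+1)\|\Delta_j\|\le Ce^{-(\sigma-\varepsilon)j^*}$ for $0\le j<n$. Equation (6) on $[0,n]$ gives $\kappa\le C\tilde\kappa$ there. Hence, for every visit time $i\in[0,n]$,

$$\kappa(b)\le C\ell_1e^{\varepsilon|b-i|}\quad\text{for all }b\in\mathbb Z.\tag{8}$$

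On each side of $t$, divide the nearest $3N$ visits into an inner, a middle and an outer group of $N$. Let $i_-<t<i_+$ be the extreme visits of the inner groups. If $b\le i_-$ or $b\ge i_+$, Eq. (8) with $i=i_\pm$ gives $\kappa(b)\le C\ell_1e^{-\varepsilon N}e^{\varepsilon|b-t|}$.

If $i_-<b<i_+$, choose $s$ and $s'$ in the two middle groups with $g(s),g(s')\le\tilde\kappa(b)/N$. We have $\kappa(s),\kappa(s')\le C\ell_1$ by Eq. (8), and $j^*\ge N$ on $[s,s']$. Equation (6) on this interval yields

$$\kappa(b)\le\big(1+Ce^{-(\sigma-\varepsilon)N}+4C\ell_1/N\big)\tilde\kappa(b).$$

For large $N$, both cases give $\kappa(b)\le2\ell_1e^{\varepsilon|b-t|}$. ∎

We now turn to shadowing, for two kinds of pseudo-orbit with jumps of size $\delta$.

(a) Take $x,x'\in\Lambda_\ell$ at distance $\delta$. Put $x_j=f^jx$ for $j<0$, $x_j=f^jx'$ for $j\ge0$, and $j^*=|j|$.

(b) Take $x,f^nx\in\Lambda_\ell$ at distance $\delta$, with $\|Df^n\pi^s_x\|$ and $\|Df^{-n}\pi^u_{f^nx}\|$ at most $e^{-\chi n}/4$. Put $x_j=f^{\,j\bmod n}x$ and $j^*=\operatorname{dist}(j,n\mathbb Z)$.

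**Lemma 3.** *(i) For $\delta$ small in terms of $\ell$, there is a point $y$, fixed by $f^n$ in case (b), such that*

$$\operatorname{dist}(f^jy,x_j)\le C\delta e^{-\sigma j^*},\qquad\kappa(f^jy)\le20\ell\,\kappa(x_j),\qquad\Big|\log\frac{J^u(f^jy)}{J^u(x_j)}\Big|\le o(1)\,e^{-\chi j^*/4}.$$

*Here $o(1)\to0$ as $\delta\to0$, uniformly in $n$. In particular, $y\in\Lambda_{20\ell^2}$.*

*(ii) There is $c_0>0$ such that, if $x$ lies in some block and $\kappa(f^{j+1}x)\operatorname{dist}(f^jx,f^jx')\le c_0$ for all $j$, then $x'=x$.*

*Proof.* At each jump, compose $Df$ with $\pi^sP\pi^s+\pi^uP\pi^u$, where $P$ is parallel transport across the jump. By (P1), this map is $o(1)$-close to $P$, so it and its inverse have norm at most $2$. We obtain a sequence $A_j$ with an invariant splitting, whose Green function factorizes at the jumps. In the sum defining its constant $\hat\kappa$, crossing the first jump in either direction costs a factor at most $2\ell$. In case (b), each further period contributes a factor at most $\frac12$. Thus

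$$\hat\kappa(j)\le10\ell\,\kappa(x_j)\le10\ell^2e^{\varepsilon j^*}.$$

In exponential coordinates at the points $x_j$, orbits solve $v_{j+1}=A_jv_j+R_j(v_j)$. Away from the jumps, $R_j(0)=0$ and $\|DR_j(v)\|\le C|v|$. At a jump, $|R_j(0)|\le\delta$ and $\|DR_j(v)\|\le C|v|+o(1)$. On a ball $\sup_je^{\sigma j^*}|v_j|\le C\delta$ we therefore have $\hat\kappa(i+1)\|DR_i\|=o(1)$, uniformly in $i$. Also,

$$\sum_ie^{-\chi|a-i-1|-\sigma i^*}\le Ce^{-\sigma a^*}.$$

So $v\mapsto\sum_iG(\cdot,i+1)R_i(v_i)$ is a contraction of such a ball. Its fixed point is the required orbit, and it is periodic in case (b) by uniqueness.

The derivatives along this orbit differ from $A_i$ by $\|\Delta_i\|\le o(1)e^{-\sigma i^*}$. Lemma 1(ii) gives the bound on $\kappa$. Equation (7) with $a=b=j$ shows that the projections at time $j$ differ by at most $o(1)e^{-(\sigma-2\varepsilon)j^*}$. Since $\sigma-2\varepsilon\ge\chi/4$, the bound on $J^u$ follows.

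For (ii), write the orbit of $x'$ in coordinates along that of $x$. Equation (5) gives $\sup|v_j|\le Cc_0\sup|v_j|$, where $C$ depends only on $f$ and $\chi$. ∎

In case (a) we write $y=[x,x']$. By (P1), it is the intersection point of $W^u_{loc}(x)$ and $W^s_{loc}(x')$. Part (ii) and compactness show that each $\mathcal P_n$ is finite.

We next show that related saddles are surrounded by typical points of comparable hyperbolicity. Let $\Lambda^*_\ell$ denote the support of the restriction of $\mu$ to $\Lambda_\ell$.

**Lemma 4.** *Every related saddle $p\in\Lambda_\ell$ belongs to $\Lambda^*_{2\ell}$.*

*Proof.* Let $p$ have period $k$. Take typical points $z_1,z_2$ and transversal intersections $h_1\in W^u(z_1)\cap W^s(p)$ and $h_2\in W^u(p)\cap W^s(z_2)$.

For large $T$, replace the derivatives along $p$ by those along $h_1$ at all times $j\ge T$. By Lemma 1(ii), the new sequence has a Green function $\tilde G$ with $\tilde\kappa(j)\le2\kappa(f^jp)$. In particular, the forward series in Eq. (2) converges on $T_{h_1}W^s(p)$, which is exactly the space of forward bounded vectors. The same argument in the past applies to $T_{h_1}W^u(z_1)$. By transversality, the orbit of $h_1$ has a Green function $G$ with finite $\kappa$. For $b>T$,

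$$G(a,b)=1_{[T,\infty)}(a)\,\tilde G(a,b)-G(a,T)\tilde G(T,b),$$

because both sides solve the same difference equation and decay in both directions. Hence $\kappa(f^jh_1)\le C\kappa(f^jp)$ for $j\ge0$. Likewise $\kappa(f^jh_1)\le C\kappa(f^jz_1)$ for $j\le0$, and the corresponding bounds hold for $h_2$.

It follows that $f^th_1$ and $f^{-t}h_2$ remain in one block and tend to $p$ as $t\to\infty$ through multiples of $k$. Put $y_t=[f^th_1,f^{-t}h_2]$. Its orbit follows that of $z_1$ before time $-t$, that of $p$ during $[-t,t]$, and that of $z_2$ afterwards. By Lemma 3, its $\kappa$ is at most $C$ times that of the orbit being followed, with $C$ independent of $t$.

Choose a large $s$ with $f^sz_2\in\Lambda_{\ell_0}$. Then $f^{t+s}y_t$ is close to $f^sz_2$ and lies in a block independent of $s$ and $t$. Consider the points

$$y=f^{-t-s}[f^{t+s}y_t,w],$$

where $w\in W^u_{loc}(f^sz_2)\cap\Lambda_{\ell_0}$ is near $f^sz_2$. By (P3), they fill a set of positive volume in $W^u(f^tz_1)$. By Lemma 3, the points $f^{\pm t}y$ lie in a fixed block, and $\operatorname{dist}(f^jy,f^jp)\le De^{-\sigma(t-|j|)}$ for $|j|\le t$, with $D$ independent of $t$.

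Lemma 2 now gives $y\in\Lambda_{2\ell}$ for large $t$. Since the leaf is typical, almost all these $y$ lie in $\Lambda^*_{2\ell}$. They tend to $p$ as $t\to\infty$, and $\Lambda^*_{2\ell}$ is closed. ∎

We can now attach to each UPO a piece of unstable manifold whose volume is its weight. Fix a block $\Lambda_\ell$, a point $x_0$ in it, and $0<\eta<1$. Use exponential coordinates $(v^u,v^s)$ adapted to the splitting at $x_0$. Let $U(x,r)$ be the open ball of the norm $\max(|v^u|,|v^s|)$, and put $r^+=(1+\eta)r$.

Take a neighborhood $V$ of $x_0$ so small that, in it, the local manifolds of $\Lambda_{20\ell^2}$ are graphs of slope less than $\eta/10$ over the respective coordinates. Given $x\in V$ and a small $r$, let $\gamma(z)$ be the part of $W^u_{loc}(z)$ lying over $|v^u-x^u|<r^+$. Two such discs are equal or disjoint.

Let $z,p\in\Lambda_\ell\cap V$ with $f^np=p$, and put $h=[z,p]$. By Lemma 3, $f^nh$ lies in $\Lambda_{20\ell^2}$ and is within $Ce^{-\sigma n}$ of $p$. Define

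$$\gamma(z,p)=f^{-n}\gamma(f^nh).$$

This is a disc in $W^u(z)$, within $Ce^{-\sigma n}$ of $h$. If $V$ is small enough, (P2) and Lemma 3 give

$$(1+\eta)^{-1}\le\frac{m(\gamma(z,p))}{m(\gamma(z))}\,L_n(p)\le1+\eta.\tag{9}$$

Each $y\in\gamma(z,p)$ satisfies

$$\operatorname{dist}(f^jy,f^jp)\le C\operatorname{diam}(V)\,e^{-\sigma\min(j,n-j)},\qquad0\le j\le n.\tag{10}$$

By Lemma 3(ii), no point satisfies Eq. (10) for two different $p$. The pieces $\gamma(z,p)$ with fixed $z$ and $n$ are therefore disjoint.

We also need an elementary property of any finite measure $\lambda$ in these coordinates. At $\lambda$-almost every $x$, there are arbitrarily small $r$ with

$$\lambda(U(x,r^+))\le(1+\eta)^{d+1}\lambda(U(x,r)).\tag{11}$$

Otherwise, iteration gives $\lambda(U(x,r))=O(r^{d+1})$, which can hold only on a $\lambda$-null set. The radii may be chosen so that the boundaries of both boxes are null for all limit measures under consideration.

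The theorem follows from three steps. The first bounds the contribution of the periodic points inside a block. Let $\mathcal Q_n(\ell)$ be the set of related fixed points of $f^n$ in $\Lambda_\ell$.

**Step 1.** *For every $\ell$, the measures $\omega_n=\sum_{p\in\mathcal Q_n(\ell)}\delta_p/L_n(p)$ have bounded mass, and every weak limit $\omega$ satisfies $\omega\le q\mu$.*

*Proof.* By Lemma 4, $\omega_n$ is carried by $\Lambda^*_{2\ell}$. Make the construction above for $\Lambda_{2\ell}$, with $x_0\in\Lambda^*_{2\ell}$ and $x\in\Lambda^*_{2\ell}\cap V$. Let $S$ be the union of the discs $\gamma(z)$ with $z\in\Lambda_{2\ell}\cap U(x,\eta r/10)$. Then $\mu(S)>0$.

For $p\in U(x,r)$ and large $n$, the slope bounds give $\gamma(z,p)\subset\gamma(z)$ and $f^n\gamma(z,p)\subset U(x,r^+)$. Disjointness and Eq. (9) imply

$$\omega_n(U(x,r))\,m(\gamma(z))\le(1+\eta)\,m\big(\gamma(z)\cap f^{-n}U(x,r^+)\big).$$

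Integrating over the discs with (P4), we obtain

$$\omega_n(U(x,r))\,\mu(S)\le(1+\eta)^2\mu\big(S\cap f^{-n}U(x,r^+)\big).$$

Mixing of the $q$ components then gives

$$\limsup_n\omega_n(U(x,r))\le q(1+\eta)^2\mu(U(x,r^+)).$$

By compactness, the masses are bounded. Apply Eq. (11) to $\omega$. At $\omega$-almost every $x\in V$, we find $\omega(U)\le q(1+\eta)^{d+3}\mu(U)$ for arbitrarily small boxes $U$ centered at $x$. Besicovitch's differentiation theorem [18] gives $\omega\le q(1+\eta)^{d+3}\mu$ on $V$. Cover $\Lambda^*_{2\ell}$ by such neighborhoods and let $\eta\to0$. ∎

The second step controls long excursions. From now on, $\ell$ is as in the theorem, and $\tau(p)$ is the FRT of $p$ to $\Lambda_\ell$.

**Step 2.** *We have*

$$\lim_{k\to\infty}\ \sup_n\sum_{p\in\mathcal Q_n(\ell),\ \tau(p)>k}\frac{\tau(p)}{L_n(p)}=0.\tag{12}$$

*Proof.* Put $\ell_1=2\ell$, $\ell_2=20\ell_1^2$ and $\ell_3=20\ell_2^2$. Cover $\Lambda^*_{\ell_1}$ by finitely many small balls centered in it. By Lemma 4, it suffices to treat the points $p$ in one ball $V$. Fix a typical $z\in V\cap\Lambda_{\ell_1}$. The set $Z=V\cap\Lambda_{\ell_1}\cap W^u_{loc}(z)$ has positive volume. For $p\in\mathcal Q_n(\ell)\cap V$, put

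$$Y_p=f^{-n}\big\{\,[f^n[z,p],w]:\ w\in Z\,\big\}\subset W^u_{loc}(z).$$

Points of $Y_p$ follow $z$ in the past, then $p$ for $n$ steps, and then some $w\in Z$. They satisfy Eq. (10), so the sets $Y_p$ are disjoint for fixed $n$. By (P2), (P3) and Lemma 3,

$$m(Y_p)\ge c/L_n(p),$$

with $c>0$ independent of $p$ and $n$.

We first show that $Y_p$ starts from a smaller block. Applying Lemma 3 twice, we see that $f^{-T}Y_p\subset\Lambda_{\ell_3}$ whenever $T\ge0$ and $f^{-T}z\in\Lambda_{\ell_1}$. The past orbit of $z$ visits $\Lambda_{\ell/4}$ infinitely often, since $\ell/4\ge\ell_0$. Choose such a $T$, and a visit at a time $-T_1$, with enough visits on both sides of $-T_1$ in $[-T,0]$. Lemma 2, applied to this interval, gives

$$f^{-T_1}Y_p\subset\Lambda_{\ell/2}\quad\text{for all }p\text{ and }n.$$

Next apply Lemma 2 to the excursion of $p$ during $[0,\tau(p)]$. With the corresponding $N$, a point $y\in Y_p$ visits $\Lambda_{\ell/2}$ at most $6N$ times in this interval. Otherwise $p$ would return to $\Lambda_\ell$ before time $\tau(p)$.

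Let $R$ be the time of the $(T_1+6N+1)$th return to $\Lambda_{\ell/2}$, and set $R=0$ outside that block. We have shown that $\phi=R\circ f^{-T_1}$ exceeds $\tau(p)$ on $Y_p$. By Kac's lemma, $\phi$ is $\mu$-integrable. It belongs to a countable family of such functions, so it is integrable on the typical disc $W^u_{loc}(z)$. Therefore

$$\sum_{p\in\mathcal Q_n(\ell)\cap V,\ \tau(p)>k}\frac{\tau(p)}{L_n(p)}\le\frac1c\int_{W^u_{loc}(z)\cap\{\phi>k\}}\phi\,dm.$$

The right side is independent of $n$ and tends to zero. ∎

Every point of $\mathcal P_n$ can be written uniquely as $f^jp$, with $p\in\mathcal Q_n(\ell)$ and $0\le j<\tau(p)$. It has the same weight as $p$, and it lies in $\Lambda_{\ell e^{\varepsilon k}}$ if $j\le k$. By Eq. (12), the mass of $\nu_n$ outside this larger block is uniformly small for large $k$. Step 1, applied to that block, shows that the $\nu_n$ have bounded mass and that every weak limit satisfies $\nu\le q\mu$. Since $\nu$ is invariant and $\mu$ is ergodic, $\nu=c\mu$ with $0\le c\le q$.

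**Step 3.** *For a limit taken along multiples of $q$, we have $c\ge q$.*

*Proof.* By Egorov's theorem, there is a compact set $\Gamma\subset\Lambda_{\ell_0}$ of positive measure, contained in one mixing component, on which $e^{\chi k}\|Df^k\pi^s\|$ and $e^{\chi k}\|Df^{-k}\pi^u\|$ tend to zero uniformly. Make the box construction for $\Lambda_\ell$ at a point $x_0$ in the support of $\mu|_\Gamma$.

By the density theorem [18] and Eq. (11), there are $x\in\Gamma\cap V$ and an arbitrarily small $r$ such that $Z=\Gamma\cap U(x,r)$ has positive measure and

$$\mu(U^+)\le(1+\eta)^{d+2}\mu(Z),\qquad U^+=U(x,r^+).$$

The union $S$ of the discs $\gamma(z)$, $z\in Z$, lies in $U^+$.

Let $n$ be large, $z\in Z$, and $y\in\gamma(z)\cap Z\cap f^{-n}Z$. Case (b) of Lemma 3 closes the orbit of $y$ to a fixed point $p$ of $f^n$. It lies in $\Lambda_{20\ell_0^2}\subset\Lambda_\ell$, within $Cr$ of $x$. Its local manifolds cross those of every point of $Z$ transversally, so $p$ is related to $\mu$ and belongs to $\mathcal P_n$.

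Put $h=[z,p]$ and $y'=f^{-n}[f^nh,f^ny]$. At every time $j$, the orbits of $y$ and $y'$ are within $Cre^{-\sigma j^*}$ of each other, where $j^*=\operatorname{dist}(j,\{0,n\})$. Also $\kappa(f^jy)\le\ell_0e^{\varepsilon j^*}$. Lemma 3(ii) gives $y=y'$. Hence $f^ny\in\gamma(f^nh)$, that is, $y\in\gamma(z,p)$.

In particular, up to errors $Ce^{-\sigma n}$, the point $p$ shares a local stable manifold with $y$ and a local unstable manifold with $f^ny$. Both of these points lie in $U(x,r)$, so the slope bounds place $p$ in $U^+$. Equation (9) now yields

$$m\big(\gamma(z)\cap Z\cap f^{-n}Z\big)\le(1+\eta)\,m(\gamma(z))\,\nu_n(U^+).$$

Integration over the discs gives $\mu(Z\cap f^{-n}Z)\le(1+\eta)^2\mu(S)\,\nu_n(U^+)$. The left side tends to $q\mu(Z)^2$ by mixing. Thus

$$q\,\mu(Z)^2\le(1+\eta)^2c\,\mu(U^+)^2\le c\,(1+\eta)^{2d+6}\mu(Z)^2.$$

Letting $\eta\to0$ proves Step 3, and with it the theorem. ∎

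To prove the corollary, note that $\mathcal B$ and its subsets with a given FRT have null boundaries. The theorem therefore gives the first limit in Eq. (4), and $\rho_n(\tau,\mathcal B)\to\rho(\tau,\mathcal B)$ for each $\tau$. Along periodic orbits, $\nu_n(\mathcal B)\sum_\tau\tau\rho_n(\tau,\mathcal B)$ is the total weight of the orbits that meet $\mathcal B$, so it is at most $\nu_n(M)$. With Kac's lemma,

$$\limsup_n\sum_\tau\tau\rho_n(\tau,\mathcal B)\le\frac1{\mu(\mathcal B)}=\sum_\tau\tau\rho(\tau,\mathcal B).$$

Scheffé's lemma gives the second limit. ∎

The corollary explains the role of the special recurrent trajectories of Ref. [5]. A return of length $\tau$ need not correspond to a UPO of period $\tau$ in $\mathcal B$. Its probability is nevertheless fully accounted for by longer UPOs, which make the same return as part of their cycle. For the sum in Eq. (3), the correction factor is thus $K=1$ in the limit of long periods, whether or not the FRTs are exponentially distributed. This does not conflict with the deviations reported in Ref. [5] at periods near 30, since we claim no rate of convergence.

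We finish with a model showing that some orbits must be discarded, even within the homoclinic class of $\mu$. On the product of the circle $\mathbb R/\mathbb Z$, the unit disc and $[-1,2]$, let

$$f(\theta,w,t)=\big(5\theta,\ \tfrac1{10}w+\tfrac12e^{2\pi i\theta},\ g_\theta(t)\big).$$

Here $g_\theta:[-1,2]\to(-1,2)$ is a smooth family with the following properties:

- $0<g'_\theta\le2$ everywhere, and $g'_\theta=\frac12$ for $\theta\in[\frac1{10},\frac9{10}]$;
- $g_\theta(t)=t/2$ for $\theta\in[\frac15,\frac25]$, and $g_\theta(t)=(t+1)/2$ for $\theta\in[\frac35,\frac45]$;
- $g_0$ has infinitely many hyperbolic attracting fixed points $t_k\in(0,1)$.

Since $\int\log\sup_tg'_\theta\,d\theta<0$, the fibers over almost all $\theta$ contract exponentially. There is therefore a unique invariant measure $\mu$ projecting to Lebesgue measure on the circle, and it is isomorphic to the natural extension of $\theta\mapsto5\theta$. It is mixing, its entropy equals its only positive exponent $\log5$, and its other exponents are negative. Hence it is an SRB measure [17].

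Unstable manifolds are graphs over $\theta$ that wind around the whole circle. Those of the saddles $p_k=(0,\frac59,t_k)$ cross every fiber, and so cross typical stable manifolds transversally. Conversely, a typical unstable manifold contains a point whose $\theta$ coordinate follows any prescribed word of length $j$ in the intervals $[\frac15,\frac25]$ and $[\frac35,\frac45]$, and then lands on $0$. For a suitable word, its $t$ coordinate is then within $3\cdot2^{-j}$ of $t_k$. For large $j$, this is a transversal intersection with $W^s(p_k)$.

All the $p_k$ are thus related to $\mu$, and each has weight $5^{-n}$. The unrestricted sum in Eq. (1) over the whole attractor is infinite for every $n$, while Eq. (3) holds.

In conclusion, the UPOs that enter one fixed Pesin block reproduce exactly any SRB measure with nonzero exponents, together with the return time distribution of every finite region with null boundary. This covers Hénon attractors at the Benedicks–Carleson parameters [19], partially hyperbolic attractors carrying such measures, and the ergodic components with nonzero exponents of volume preserving maps. For the Hénon map with $a=1.4$ and $b=0.3$, the result is conditional on the existence of an SRB measure, which remains unproved. Whether the cutoff can be omitted for a given map is reduced to a single question: Eq. (1) holds for the full set of related saddles of a mixing measure if and only if the total weight of the discarded ones tends to zero.

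---

[1] J.-P. Eckmann and D. Ruelle, Rev. Mod. Phys. **57**, 617 (1985).

[2] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975); J. H. Hannay and A. M. Ozorio de Almeida, J. Phys. A **17**, 3429 (1984); W. Parry, Commun. Math. Phys. **106**, 267 (1986).

[3] C. Grebogi, E. Ott, and J. A. Yorke, Phys. Rev. A **37**, 1711 (1988).

[4] Y.-C. Lai, Y. Nagai, and C. Grebogi, Phys. Rev. Lett. **79**, 649 (1997).

[5] M. S. Baptista, S. Kraut, and C. Grebogi, arXiv:nlin/0412011.

[6] P. R. F. Pinto, M. S. Baptista, and I. S. Labouriau, arXiv:0908.4575; E. G. Altmann and T. Tél, arXiv:0808.3785.

[7] G. Keller and T. Nowicki, Commun. Math. Phys. **149**, 31 (1992).

[8] G. Iommi, F. Riquelme, and A. Velozo, arXiv:2608.19457.

[9] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[10] K. Gelfert and C. Wolf, arXiv:math/0509630 and arXiv:0901.2139.

[11] G. Liao and Y. Tong, arXiv:2608.10971 and arXiv:2611.30294.

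[12] G. A. Margulis, *On Some Aspects of the Theory of Anosov Systems* (Springer, 2004).

[13] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978); K. J. Palmer, J. Differential Equations **55**, 225 (1984).

[14] O. Sarig, J. Amer. Math. Soc. **26**, 341 (2013). For the use of such codings with SRB measures, see S. Ben Ovadia, arXiv:1904.10074.

[15] F. Ledrappier, Publ. Math. IHÉS **59**, 163 (1984).

[16] L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge University Press, 2007).

[17] F. Ledrappier and L.-S. Young, Ann. of Math. **122**, 509 (1985).

[18] H. Federer, *Geometric Measure Theory* (Springer, 1969), Secs. 2.8 and 2.9.

[19] M. Benedicks and L.-S. Young, Invent. Math. **112**, 541 (1993).
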